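\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Int}{\mathrm{int}\,}

\title{Symplectic embeddings after a small non-closed perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $B(R)\subset\C^n$ be the closed ball of radius $R$ with its
standard form $\omega_0$, and let $\omega$ be a product symplectic
form on $S^2\times T^{2n-2}$ giving the sphere area $\pi r^2$.
Gromov's non-squeezing theorem \cite{gr} says that $B(R)$ has no
symplectic embedding into this manifold when $R>r$. The proof uses
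$d\omega=0$ to control the area of holomorphic spheres. The embedding
problem itself makes sense for any nondegenerate $2$-form $\tau$ on
the target: one asks for an embedding $\phi$ with
$\phi^*\tau=\omega_0$.

Y. Savelyev \cite{sav} showed that non-squeezing persists for closed
forms $C^0$ close to $\omega$ and, under further hypotheses, for
locally conformally symplectic forms $C^1$ close to $\omega$. He asked
\cite[Question 1]{sav} whether $B(R)$ embeds for some non-closed forms
arbitrarily close to $\omega$ in the $C^0$ topology, or even in the
$C^\infty$ topology. Two neighboring problems have been studied.
S. M\"uller \cite{mul} proved that a version of non-squeezing holds
when $\phi^*\omega-\omega_0$ is small, that is, when the error is
measured on the ball instead of on the target. S. Cattalani
\cite{cat}, disproving a conjecture of Savelyev, found bounded
symplectic forms of infinite Gromov width on $S^2\times\R^{2m}$ for
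$m\ge2$, but these are not small perturbations of the product form.

We answer the question positively in its $C^\infty$ form. In fact a
perturbation supported in any given open set removes every obstruction
to embedding balls except volume, in every connected symplectic
manifold of dimension at least four. This is a case of the following
$h$-principle.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a connected symplectic manifold without boundary,
of dimension $2n\ge4$. Let $(W,\sigma)$ be a compact symplectic
$2n$-manifold, each of whose components has nonempty connected
boundary, with
$$\vol(W,\sigma)<\vol(M,\omega)\le\infty.$$
Let $f:W\to M$ be a smooth embedding such that $f^*\omega$ and
$\sigma$ are cohomologous and are homotopic through nondegenerate
$2$-forms.

Then for every nonempty open set $O\subset M$ there are nondegenerate
$2$-forms $\tau$, arbitrarily $C^\infty$ close to $\omega$ and equal
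to $\omega$ outside $O$, for which $f$ is isotopic to an embedding
$\phi$ with $\phi^*\tau=\sigma$.
\end{theorem}

A suitable $f$ exists whenever $W$ is a finite disjoint union of
compact smooth domains in $\C^n$ with connected boundaries: shrink
each domain by a dilation and place it in a Darboux chart. For
example, a ball of any radius embeds in the cylinder $\{|z_1|<1\}$
after a $C^\infty$ small change of $\omega_0$ inside a tiny ball. For
Savelyev's question we obtain the following.

\begin{corollary}
Let $n\ge2$. There are $2$-forms $\tau$ on $S^2\times T^{2n-2}$
arbitrarily $C^\infty$ close to $\omega$ which admit an embedding
$\phi$ of $B(R)$ with $\phi^*\tau=\omega_0$ if and only if
$\vol(B(R))\le\vol(S^2\times T^{2n-2},\omega)$.
\end{corollary}

The condition is necessary because the total volume depends
continuously on $\tau$. For sufficiency, apply Theorem \ref{main} to
$(1+\delta)\omega$ with $\delta>0$ small. When $R>r$ the forms cannot
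be real analytic, since an analytic form which is closed on an open
set is closed everywhere.

The construction rests on an observation of L. Polterovich, also used
by L. Guth \cite{guth}: a symplectic torus of tiny area times a plane
contains arbitrarily large balls. We use it in the following form. If
$\epsilon\,d\theta_1\wedge d\theta_2$ is added to the symplectic form
near a Lagrangian torus, the action variables acquire a Poisson
bracket of size $\epsilon$. Hamiltonian flows run for time
$1/\epsilon$ then move them by a definite amount. Our tori are
null-homologous, which is why the perturbation cannot be closed.

In section $2$ we use this to redistribute the areas of the
cross-sections of a fibered domain. In section $3$ we enlarge an
embedded domain step by step, drawing volume from its complement, and
deduce Theorem \ref{main}.

\section{Redistribution of area}

Fix $M$, $W$, $f$ and $O$ as in Theorem \ref{main}, and a number
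$V<\vol(M)$. After shrinking $O$ we may assume that it is the interior
of a smoothly embedded closed ball and that $\vol(M\setminus O)>V$.
Fix also $k$ and a small $\epsilon_0>0$. Let $\mathcal U$ be the set
of $2$-forms $\tau$ which equal $\omega$ outside a compact subset of
$O$ and satisfy $\|\tau-\omega\|_{C^k}<\epsilon_0$. These forms are
nondegenerate. For $\tau\in\mathcal U$ let $G_\tau$ be the component
of the interior of $\{d\tau=0\}$ containing $M\setminus O$. It is a
connected symplectic manifold of volume greater than $V$, and it meets
$O$.

The symplectic $2n$-manifolds $X$ which we try to embed will carry a
{\it marking}, that is, a smooth embedding $\mu:W\to X$. Its only
purpose is to record the isotopy class. We call $X$ {\it attainable}
if every compact subset containing $\mu(W)$ has a neighborhood in $X$
with a symplectic embedding $\phi$ into $(G_\tau,\tau)$, for some
$\tau\in\mathcal U$, such that $\phi\circ\mu$ is isotopic to $f$
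in $M$.

On $\C^{n-1}$ we use coordinates $w_j$, with $p_j=\pi|w_j|^2$ and
angles $\theta_j\in\R/\Z$. For $\Delta=\prod_j[0,r_j)$ let
$P=p^{-1}(\Delta)$ be the corresponding open polydisk. A {\it column}
in $X$ is an open subset identified symplectically with
$$I\times(-c,\infty)\times P,\qquad
ds\wedge dt+\sum_j dp_j\wedge d\theta_j,$$
where $I$ is a bounded open interval and $c>0$. We require that the
part $\{t\ge0\}$ be closed in $X$ and disjoint from the marking. For a
positive function $a$ on $\Delta$ we cut the column off at height $a$
by setting
$$X_a=X\setminus\{t\ge a(p)\}.$$

\begin{theorem}\label{redist}
Let $X$ be a marked symplectic manifold without boundary, containing a
column. Let $a$ and $b$ be smooth positive functions on
$\overline\Delta$ which agree near $\p\Delta$ and have the same
integral. If $X_a$ is attainable then so is $X_b$.
\end{theorem}

We will use two standard consequences of Moser's argument \cite{mos}.

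\begin{itemize}
\item[(M1)] Let $K$ be a compact subset of a symplectic manifold
without boundary. Suppose that on a fixed neighborhood of $K$ the
closed forms $\sigma_1,\sigma_2$ are sufficiently $C^\infty$ close to
the symplectic form, and that $\sigma_2-\sigma_1$ has a sufficiently
$C^\infty$ small primitive. Then some embedding of a neighborhood of
$K$, $C^\infty$ close to the inclusion, pulls $\sigma_2$ back to
$\sigma_1$.
\item[(M2)] Suppose that an orientation preserving embedding of a
compact connected surface with corners into the plane preserves the
total area, and is area preserving near one boundary edge. Then it can
be made area preserving without changing its image or its germ along
that edge.
\end{itemize}

The first lemma will let us move the support of a perturbation into
$O$. Its proof uses a simple case of the twisting construction behind
Gromov's $h$-principle for symplectic embeddings \cite[3.4.2]{pdr}.

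\begin{lemma}\label{compress}
Let $\Sigma=\gamma\times\gamma'\times Z\subset
\C\times\C\times\C^{n-2}$, where $\gamma,\gamma'$ are compact embedded
arcs and $Z$ is a closed polydisk (a point if $n=2$). Suppose that a
neighborhood of $\Sigma$ is symplectically embedded in a connected
symplectic $2n$-manifold $G$. Then $\Sigma$ can be moved into any
nonempty open subset of $G$ by a compactly supported Hamiltonian
isotopy.
\end{lemma}

{\bf Proof} Each arc can be contracted along itself by a Hamiltonian
isotopy of its plane. The product isotopy moves $\Sigma$ within
itself, so it can be cut off near $\Sigma$. Thus $\Sigma$ can be moved
into any neighborhood of $\{\mathrm{pt}\}\times\{\mathrm{pt}\}\times
Z$. Hamiltonian diffeomorphisms act transitively on $G$, so it remains
to move this copy of $Z$ into any neighborhood of its center.

Let $\iota:Z\to G$ be any symplectic embedding. By the symplectic
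neighborhood theorem we can identify a neighborhood of $\iota(Z)$ with
a neighborhood of $\{0\}\times Z$ in $\C^2\times\C^{n-2}$. Let $q$ be
an area preserving immersion of the $i$th factor of $Z$ into a very
small disk about $0\in\C$. One obtains $q$ by squeezing the factor
linearly into a thin strip and wrapping the strip around an annulus.
For $0\le\lambda<1$ the maps
$$z\mapsto\bigl(\sqrt\lambda\,q(z_i),\,0,\,z_1,\dots,
\sqrt{1-\lambda}\,z_i,\dots,z_{n-2}\bigr)$$
are symplectic embeddings. They join $\iota$ to an embedding as $C^0$
close as we like to $\iota\circ\pi_i$, where $\pi_i$ sets $z_i$ equal
to zero. Applying this for $i=1,\dots,n-2$ in turn, each time to the
embedding just obtained, we reach an embedding arbitrarily close to
the constant map $\iota(0)$. As $Z$ is contractible, this isotopy of
symplectic embeddings extends to a compactly supported Hamiltonian
isotopy of $G$. \hfill$\Box$

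\medskip

The main step is to move area in one coordinate direction.

\begin{lemma}\label{move}
Let $X$ and $a$ be as in Theorem \ref{redist}. Let $F$ be a smooth
function with compact support in $\Int\Delta$, and suppose that
$g=\p F/\p p_j$ satisfies $\max|g|<\min a$. If $X_a$ is attainable
then so is $X_{a+g}$.
\end{lemma}

{\bf Proof} Write $\sigma$ for the symplectic form of $X$. We may
assume that $j=1$ and, after an affine change of $s$ and a rescaling
of $t$, that $I=(0,1)$. Choose $\ell$ with $\max|g|<\ell<\min a$. The
change of coordinates
$$t\mapsto t-a(p)+\ell,\qquad
\theta_i\mapsto\theta_i-s\,\frac{\p a}{\p p_i}$$
is smooth and symplectic. It gives a new column for which $X_a$ and
$X_{a+g}$ become $X_\ell$ and $X_{\ell+g}$. So we assume that
$a=\ell$. Fix $\delta>0$ with $4\delta<\ell-\max|g|$, and
$r\in(0,r_1)$ with $\supp F\subset\{p_1>r\}$. Let $K\subset
X_{\ell+g}$ be a compact set containing the marking, and let $N$ be a
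compact neighborhood of $K$ in $X_{\ell+g}$.

\smallskip
{\it Step 1: closing up the column.} Regard $(0,1)$ as the complement
of $0$ in $\R/\Z$. Let $\widehat X$ be the symplectic manifold
obtained from $X$ by adding the {\it seam}
$$\{s=0,\ t>\delta,\ p_1>r\}.$$
We define $\widehat X_\ell$ and $\widehat X_{\ell+g}$ by cutting off
as before. Choose a function $\zeta(t)$ equal to $0$ for
$t\le\delta/2$ and to $1$ for $t\ge\delta$. Choose $\xi(p_1)$ equal to
$0$ near $0$ and to $1$ for $p_1\ge r$. On $X$ we have the exact form
$$\eta_0=d\bigl(\zeta(t)\,\xi(p_1)\,(s-\tfrac12)\,d\theta_1\bigr),$$
with the primitive extended by zero outside the column. It equals
$ds\wedge d\theta_1$ on $\{t>\delta,\ p_1>r\}$, and so extends to a
closed form on $\widehat X$.

Let $H=\chi(t)F(p)$, where $\chi=0$ for $t\le2\delta$ and $\chi=1$ for
$t\ge3\delta$. For $\epsilon>0$ consider the vector field
$$Y=\frac1\epsilon\Bigl(H_t\,\p_s-\sum_iH_{p_i}\,\p_{\theta_i}\Bigr)
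+H_{p_1}\,\p_t-H_t\,\p_{p_1}.$$
It is supported in $\{t\ge2\delta,\ p\in\supp F\}$, a closed subset of
$\widehat X$ which is a union of $n$-tori with coordinates
$(s,\theta)$. Direct computation gives
$$Y\rfloor\Bigl(ds\wedge dt+\sum_idp_i\wedge d\theta_i
+\epsilon\,ds\wedge d\theta_1\Bigr)=\frac1\epsilon\,dH.$$
The motion of $(t,p)$ is given by
$$\dot t=\chi(t)g(p),\qquad \dot p_1=-\chi'(t)F(p),\qquad
\dot p_i=0\quad(i>1),$$
and is independent of $\epsilon$. In particular the flow is complete.
Its time one map $\Phi_\epsilon$ preserves $\sigma+\epsilon\eta_0$.

A point starting in $\{t\ge\ell\}$ stays in $\{t>3\delta\}$ up to time
one, so its $t$ coordinate changes by $g(p)$ while $p$ is fixed. Hence
$\Phi_\epsilon(\widehat X_\ell)=\widehat X_{\ell+g}$. Since only the
motion along the compact tori depends on $\epsilon$, all of the sets
$\Phi_\epsilon^{-1}(N)$ lie in one compact set $N'\subset\widehat
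X_\ell$. Let $L\subset\widehat X_\ell$ be a compact smooth domain with
$N'\subset\Int L$, and write $L_+=L\cap\{t\ge0\}$.

\smallskip
{\it Step 2: embedding $L$ in $X_\ell$.} The set $L_+$ is compact. So
for small $\kappa>0$ its projection to the $(s,t)$ cylinder lies in
$$S=\bigl([\kappa,1-\kappa]\times[0,\delta]\bigr)\cup
\bigl(\R/\Z\times[\delta,\ell]\bigr)$$
and meets $\p S$ only in the interior of the edge $t=0$. The surface
$S$ is an annulus with a strip attached, and its area is less than
$\ell$. It embeds in the rectangle $(0,1)\times[0,\ell)$ with the
circle $t=\ell$ innermost, and we can arrange that the image has the
same area as $S$. By (M2) there is an area preserving embedding
$e:S\to(0,1)\times[0,\ell)$ which is the identity near $t=0$ and maps
$\{t>0\}$ into $\{t>0\}$. Let $E$ be $e\times\mathrm{id}$ on
$\{t\ge0\}$ and the identity elsewhere. It is a symplectic embedding
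of a neighborhood of $L$ into $X_\ell$.

\smallskip
{\it Step 3: localizing $\eta_0$.} Choose $r_i'<r_i$, with $r_1'>r$,
such that $p_i<r_i'$ on $L_+$ for all $i$. Let $\Sigma\subset X_\ell$
be the image under $e\times\mathrm{id}$ of
$$\{s=0,\ \delta\le t\le\ell\}\times
\{\theta_1=0,\ r\le p_1\le r_1'\}\times\{p_i\le r_i',\ i>1\}.$$
It has the form required in Lemma \ref{compress}.

The intersection of $L$ with the seam is compact. Choose a function
$\rho(t,p)$ equal to $1$ near this intersection and with compact
support in
$$\{\delta<t<\ell,\ \ r<p_1<r_1',\ \ p_i<r_i'\ (i>1)\}.$$
Let $u$ be a function on $\R/\Z$ of integral $1$, supported in a short
interval about $0$, and set
$$\eta=\rho(t,p)\,u(s)\,u(\theta_1)\,ds\wedge d\theta_1.$$
Pushing $\eta$ forward by $e\times\mathrm{id}$ and extending by zero
gives a compactly supported form $\widetilde\eta$ on $X_\ell$ with
$E^*\widetilde\eta=\eta$. By shortening the interval we can put its
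support in any given neighborhood of $\Sigma$.

If the interval is short enough, then $\rho=\zeta=\xi=1$ near every
point of $L_+$ whose $s$ coordinate lies in it. Let $v$ be the
function on $\R/\Z$ with $v'=1-u$ which equals $s-\frac12$ outside the
interval. Then near $L$ we have
\begin{equation}\label{exact}
\eta_0-\eta=d\bigl(\zeta\,\xi\,v(s)\,d\theta_1
-u(s)\,v(\theta_1)\,ds\bigr),
\end{equation}
where the primitive is taken to be zero outside $\{t\ge0\}$. Indeed,
for $s$ outside the interval both sides equal $\eta_0$, and for $s$
inside it both equal $(1-u(s)u(\theta_1))\,ds\wedge d\theta_1$. In
particular $\eta$ is closed near $L$.

\smallskip
{\it Step 4: perturbing the target.} As $X_\ell$ is attainable, a
neighborhood of $E(L)\cup\Sigma$ has a symplectic embedding $\phi$
into some $G_\tau$. Choose a smooth closed ball $O'\subset O\cap
G_\tau$ whose volume is less than that of each component of $L$. By
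Lemma \ref{compress}, after composing $\phi$ with a Hamiltonian
diffeomorphism of $G_\tau$, we have $\phi(\Sigma)\subset\Int O'$. Now
fix $u$ so that $\phi_*\widetilde\eta$ is supported in $O'$, and let
$$\tau_\epsilon=\tau+\epsilon\,\phi_*\widetilde\eta.$$
For small $\epsilon$ this form lies in $\mathcal U$. It is closed near
$\phi E(L)$ and on the connected open set $G_\tau\setminus O'$, which
contains $M\setminus O$. Every component of $\phi E(L)$ meets
$G_\tau\setminus O'$, by our choice of the volume of $O'$. Therefore
$\phi E(L)\subset G_{\tau_\epsilon}$.

For small $\epsilon$ we now have a chain of symplectic embeddings,
defined on a neighborhood of $K$,
$$(K,\sigma)\longrightarrow(N,\sigma+\epsilon\eta_0)
\stackrel{\Phi_\epsilon^{-1}}{\longrightarrow}
(N',\sigma+\epsilon\eta_0)\longrightarrow(L,\sigma+\epsilon\eta)
\stackrel{\phi E}{\longrightarrow}(G_{\tau_\epsilon},\tau_\epsilon).$$
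The first map comes from (M1), because $\eta_0$ is exact on $X$. The
third comes from (M1) and (\ref{exact}); note that $N'$, $L$ and
$\eta$ were all chosen independently of $\epsilon$. These two maps are
close to inclusions, while $\Phi_\epsilon$ and $E$ fix the marking. So
the isotopy class of the marking is unchanged. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{redist}} The function $b-a$ has compact
support in $\Int\Delta$ and integral zero. Hence $b-a=\sum_jg_j$,
where $g_j=\p F_j/\p p_j$ and each $F_j$ has compact support in
$\Int\Delta$. For a large integer $m$ we pass from $a$ to $b$ by
adding $g_1/m,\dots,g_{n-1}/m$ in turn, and repeating this $m$ times.
Each intermediate function is within $O(1/m)$ of a convex combination
of $a$ and $b$, and so has a positive lower bound independent of $m$.
Thus Lemma \ref{move} applies at every step. \hfill$\Box$

\section{Proof of Theorem $1$}

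We begin by joining $f^*\omega$ to $\sigma$. Gromov's $h$-principle
for open manifolds, see \cite[Theorem 10.2.2]{em}, says that two
cohomologous symplectic forms on an open manifold which are homotopic
through nondegenerate forms are homotopic through cohomologous
symplectic forms. Applied to $W$ with a thin open collar attached, it
gives a path $\sigma_\lambda$, $0\le\lambda\le1$, of cohomologous
symplectic forms on $W$ with $\sigma_0=f^*\omega$ and
$\sigma_1=\sigma$.

Both endpoints have volume less than $\vol(M)$, and we can arrange the
same along the whole path. Indeed, every component of $W$ has
boundary, so there is an isotopy of embeddings $i_\nu:W\to W$ with
$i_0=\mathrm{id}$ and with $i_1(W)$ in an arbitrarily small
neighborhood of a polyhedron of positive codimension. We replace the
path by the concatenation of $i_\nu^*\sigma_0$, $i_1^*\sigma_\lambda$
and $i_{1-\nu}^*\sigma_1$. We then take the number $V$ of section $2$
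to satisfy
$$\max_\lambda\vol(W,\sigma_\lambda)<V<\vol(M).$$

Mark each $(W,\sigma_\lambda)$ by the identity. Then $(W,\sigma_0)$ is
attainable, with $\tau=\omega$. Since $k$ and $\epsilon_0$ were
arbitrary, it is enough to show that $(W,\sigma_1)$ is attainable. For
this we need to push the boundary of an attainable domain outwards.

Let $W'$ be a compact smooth domain in a symplectic manifold, marked
by a diffeomorphism $W\to W'$. A Darboux box $Q=I\times(-d,d)\times P$
is {\it adapted} to $W'$ if its coordinates extend to a neighborhood
of $\overline Q$ in which $W'=\{t\le0\}$. We write $Q^*$ for the part
of $Q$ where all $w_j$ are nonzero.

\begin{lemma}\label{bump}
Suppose that $Q$ is adapted to $W'$ and that $\vol(W'\cup Q)<V$. Let
$W''\supset W'$ be a compact domain such that $W''\setminus W'$ has
compact closure in $Q^*$. If $W'$ is attainable then so is $W''$, with
the same marking.
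\end{lemma}

{\bf Proof} Fix an embedding of $W'$ into some $G_\tau$ as in the
definition of attainability. By Moser's argument it extends
symplectically to a neighborhood of $W'$, which we identify with its
image. Let $U$ be the union of $W'$ with a thin open collar. After a
small translation of $t$ we may assume that $U=\{t<0\}$ near
$\overline Q$, and that the extended embedding is defined near
$$A=\overline U\cup(\overline I\times[0,\delta]\times\overline P)$$
for some small $\delta>0$. Let $X$ be the manifold obtained from
$U\cup Q$ by extending the box $Q$ to $t=\infty$. It contains a
column, and $X_\delta\subset A$. We will show that $W''$ lies in an
attainable set $X_b$.

If the collar and $\delta$ are small enough then
$$\vol(G_\tau\setminus A)>V-\vol(A)>\vol(Q\setminus W')
=d\,|I|\,|\Delta|,$$
where $|\cdot|$ denotes Lebesgue measure. By Vitali's covering theorem
$G_\tau\setminus A$ contains finitely many small disjoint closed
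Darboux boxes of total volume greater than $d\,|I|\,|\Delta|$. After
an affine area preserving change in its first factor, we write the
$i$th box as
$$\overline I_i\times[2\delta,T_i]\times\overline P_i,$$
where the $\overline I_i\subset I$ are disjoint intervals and the
$P_i\subset P$ are polydisks.

We attach these boxes to the column by thin tubes, much as in the
filling constructions of \cite{book}. Each component of $A$ has
connected boundary, so the complement in $G_\tau$ of $A$ and the boxes
is connected. Pick $s_i\in I_i$. Join the point $(s_i,\delta,0)$ of
$A$ to the point $(s_i,2\delta,0)$ of the $i$th box by an embedded arc
through this complement. We take the arcs to be disjoint and to run in
the $t$ direction near their ends. By the neighborhood theorem for
isotropic submanifolds, the Darboux coordinates given at the two ends
extend along each arc. So for small intervals $J_i\subset I_i$ about
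$s_i$ and a small polydisk $P_0=p^{-1}(\Delta_0)$ contained in all the
$P_i$, the open set
$$\Omega=X_\delta\ \cup\ \bigcup_i\bigl(J_i\times[\delta,2\delta]
\times P_0\bigr)\ \cup\ \bigcup_i\bigl(I_i\times(2\delta,T_i)\times
P_i\bigr)\ \subset X$$
embeds symplectically in $G_\tau$. Thus $\Omega$ is attainable.

Fix an open box $\Delta_*$ with compact closure in $\Int\Delta_0$.
Extending the $i$th box of $\Omega$ to $t=\infty$ produces a column,
whose zero level we place just above $t=2\delta$. By Theorem
\ref{redist} we can change its height function so that as large a
proportion of its volume as we like lies over $\Delta_*$, while
keeping the whole set attainable. Doing this for each $i$ in turn, we
find that
$$\Omega'=X_\delta\cup\bigl(D\times p^{-1}(\Delta_*)\bigr)$$
is attainable, where
$$D=\bigl(I\times[0,\delta)\bigr)\cup\bigcup_i
\bigl(J_i\times[\delta,2\delta]\bigr)\cup\bigcup_i
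\bigl(I_i\times(2\delta,T_i')\bigr)$$
and the heights $T_i'$ satisfy
$\area(D)\,|\Delta_*|>d\,|I|\,|\Delta|$.

Choose $T$ with $d\,|\Delta|/|\Delta_*|<T<\area(D)/|I|$. There is a
smooth function $a$ on $\overline\Delta$, equal to $\delta/2$ outside
$\Delta_*$, with
$$\delta/2\le a\le T,\qquad \int_\Delta a>d\,|\Delta|.$$
We claim that $X_a$ is attainable. Let $I'\subset I$ be any compact
interval. The region $D\cap\{t>\delta/2\}$ is a disk of area greater
than $|I'|(T-\delta/2)$. So by (M2) there is an area preserving
embedding $I'\times[0,T]\to D$ which is the identity for
$t\le\delta/2$ and maps $\{t>\delta/2\}$ into $\{t>\delta/2\}$. Points
of $X_a$ with $t\ge\delta/2$ lie over $\Delta_*$. Taking the product
with the identity of $P$, and extending by the identity, we see that
every compact subset of $X_a$ has a neighborhood which embeds in
$\Omega'$ fixing the marking. This proves the claim.

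Finally, $W''\setminus W'$ lies in $\{t<d\}$ and over a compact subset
of $\Int\Delta$. Since $\int a>d\,|\Delta|$, there is a smooth
positive function $b$ which is at least $d$ on this compact set,
equals $\delta/2$ near $\p\Delta$, and has the same integral as $a$.
Then $W''\subset X_b$, and $X_b$ is attainable by Theorem
\ref{redist}. \hfill$\Box$

\medskip

The size of the enlargement in Lemma \ref{bump} does not depend on the
embedding of $W'$. This gives the uniformity needed to follow the path
$\sigma_\lambda$.

Fix $\lambda_0$ and extend $\sigma_{\lambda_0}$ to a slightly larger
manifold, containing a collar $\p W\times(-1,1)$ with coordinate $y$
in which $W=\{y\le0\}$. For a small function $h$ on $\p W$ let $W_h$
be the domain bounded by the graph $y=h$. We mark it by the
identification with $W$ along the collar.

\begin{lemma}\label{grow}
For all sufficiently small constants $\kappa>0$, if $W_{-\kappa}$ is
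attainable then so is $W_\kappa$.
\end{lemma}

{\bf Proof} A hypersurface is locally $\{t=0\}$ in suitable Darboux
coordinates, and we are free to translate the $w$ coordinates. So
every point of $\p W$ lies in $Q^*$ for some box $Q$ adapted to $W$,
small enough that $\vol(W\cup Q)<V$. Choose finitely many such boxes
$Q_1,\dots,Q_m$ and a partition of unity $\chi_1,\dots,\chi_m$ on
$\p W$ with $\supp\chi_i\subset Q_i^*$. Let
$$h_i=\kappa\bigl(2(\chi_1+\dots+\chi_i)-1\bigr),$$
so that $-\kappa=h_0\le h_1\le\dots\le h_m=\kappa$.

As $\kappa\to0$ the hypersurface $\p W_{h_{i-1}}$ converges smoothly
to $\p W$. Near $\overline Q_i$ it is the graph of a $C^\infty$ small
function of $(s,w)$. Suspending the Hamiltonian flow of this function,
with $s$ as time, gives a symplectic change of coordinates close to
the identity which flattens the graph. Hence a small perturbation
$Q_i'$ of $Q_i$ is adapted to $W_{h_{i-1}}$. For small $\kappa$ we
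still have $\vol(W_{h_{i-1}}\cup Q_i')<V$, and the set
$W_{h_i}\setminus W_{h_{i-1}}$ has compact closure in $(Q_i')^*$. The
markings of $W_{h_{i-1}}$ and $W_{h_i}$ are isotopic in $W_{h_i}$. So
we can apply Lemma \ref{bump} for $i=1,\dots,m$. \hfill$\Box$

\medskip

Fix such a $\kappa$. The forms $\sigma_\lambda$ are cohomologous, so
for $\lambda$ near $\lambda_0$ the difference
$\sigma_\lambda-\sigma_{\lambda_0}$ has a $C^\infty$ small primitive,
which we extend to a small form over the collar. By (M1) there is a
neighborhood $\Lambda$ of $\lambda_0$ such that, for
$\lambda\in\Lambda$, the manifold $(W,\sigma_\lambda)$ has a
symplectic embedding $j_\lambda$, close to the inclusion, with
$$W_{-\kappa}\subset j_\lambda(W)\subset W_\kappa.$$
If $(W,\sigma_\lambda)$ is attainable for one $\lambda\in\Lambda$,
then so is $W_{-\kappa}$. By Lemma \ref{grow} so is $W_\kappa$, and
hence so is $(W,\sigma_\lambda)$ for every $\lambda\in\Lambda$.

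The set of $\lambda$ for which $(W,\sigma_\lambda)$ is attainable is
therefore open and closed in $[0,1]$. It contains $0$, so it contains
$1$, and Theorem \ref{main} follows. \hfill$\Box$

\end{document}
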